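\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\hz}{\widehat z}

\begin{document}

\title{\bf Oscillatory blow-up for the aggregation equation\\ with Riesz attraction in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the aggregation equation
$$
u_t=\nabla\cdot(u\,\nabla K*u),\qquad \nabla K(x)=x|x|^{-\kappa},
$$
in $\RN$, with $0<\kappa<N$. Its radially decreasing solutions blow up in finite time, and numerical studies have led to the expectation that they do so in a self-similar way. We prove that this fails for most exponents when the dimension is large. If $\varepsilon N\le\kappa\le N-D(\varepsilon)$, then every radial log-concave datum, and every radially decreasing datum close to it, produces a singularity that has no limit profile under any rescaling. Neither the blow-up rate nor the final density is asymptotic to a power. In the same range we construct solutions that are discretely self-similar and not self-similar. The proofs use the integrated equation and barriers driven by a remote layer of mass.
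\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the first singularity of the nonlocal transport problem
\begin{equation}\label{model}
\left\{\begin{array}{ll}
u_t=\nabla\cdot(u\,\nabla K*u),\quad \nabla K(x)=x|x|^{-\kappa}, &\text{for } x\in\RN,\ t>0,\\[1mm]
u(x,0)=u_0(x)&\text{for }x\in\RN,
\end{array}\right.
\end{equation}
where $0<\kappa<N$ and $u\ge0$. Thus $K=|x|^\gamma/\gamma$ with $\gamma=2-\kappa\in(2-N,2)$, and $K=\log|x|$ if $\gamma=0$. The equation describes particles that attract each other in pairs, and it is a basic model of swarming. We work with bounded data that are radially symmetric and non-increasing.

The general theory is well developed. Bertozzi, Carrillo and Laurent \cite{BCL} related finite-time blow-up to the failure of an Osgood condition on $K$. Local well-posedness in $L^p$ is due to Bertozzi, Laurent and Rosado \cite{BLR}; see also Dong \cite{Dong}. Bertozzi, Garnett and Laurent \cite{BGL} proved that radial monotonicity is preserved in the whole range $0<\kappa<N$, and they continued these solutions past the singularity as measures.

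Much less is known about the shape of the singularity. Huang and Bertozzi \cite{HB1,HB2} computed radial solutions for $K=|x|$ and for other powers $0<\gamma<2$. They observed
\begin{equation}\label{selfsim}
u(x,t)\approx (T-t)^{-\alpha}\,U\big(x(T-t)^{-\beta}\big),
\end{equation}
with anomalous exponents and a power tail for $U$; see also \cite{HWB}. According to \eqref{selfsim}, no mass is concentrated at time $T$ and $u(x,T)$ behaves like a power of $|x|$. In the introduction of \cite{BGL} this is presented, on the basis of those computations, as the picture of radially decreasing blow-up for $2-N<\gamma<2$. To our knowledge it has been neither proved nor disproved in the literature for any of these kernels. The question we address is whether the picture is correct in that range. The answer is negative, and in high dimensions it fails for most exponents.

The use of an integrated equation comes from the work of Stan, del Teso and V\'azquez \cite{STV} on infinite propagation for porous medium equations with nonlocal pressure. They integrate the equation in space, as in \cite{BKM}, and compare the primitive with a barrier that contains a bump placed far away. Through the nonlocal term, the bump forces growth in a region where the solution is too small to act by itself. A similar effect occurs here repeatedly, with bumps produced by the solution. In high dimensions a thin spherical layer of mass compresses a small neighbourhood of the origin and has almost no effect on itself. It therefore plays the role of a fixed remote bump. After a long delay it creates a new layer, much smaller and much stronger, and the process starts again.

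\medskip

\noindent{\bf Other related results.} The mass function of radial solutions was used for aggregation models in \cite{BGL} and by Kim and Yao \cite{KY}. Blow-up through a sequence of scales, each driven by the previous one, appears in the constructions of Tao \cite{Tao} and of C\'ordoba, Mart\'inez-Zoroa and Zheng \cite{CMZ}. There the equation or the data are designed to produce the cascade, while here it emerges from a Gaussian. Oscillatory blow-up caused by a large parameter is known for Emden--Fowler equations of high order, by work of Kozlov \cite{Kozlov} and Astashova \cite{Ast}. We refer to \cite{EF} for a survey of discretely self-similar singularities.

\subsection{Main results}

Let $X=L^1(\RN,|x|^{-\kappa}dx)$. We denote by $\CC$ the set of nonzero, nonnegative, bounded functions in $X$ that are radial and non-increasing. For $u\in\CC$ we put $u(0)=\|u\|_\infty$.

\begin{defn}\label{defsol}
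A solution of \eqref{model} on $[0,T)$ is a family $u(\cdot,t)\in\CC$, bounded in $X\cap L^\infty$ on compact time intervals, that is transported by the flow of $-\nabla K*u$. We say that it blows up in an \emph{asymptotically self-similar} way if there is a function $R(t)>0$ such that $u(R(t)x,t)/u(0,t)$ converges a.e.\ to a non-constant function as $t\to T$.
\end{defn}

If $u$ has infinite mass, $\nabla K*u$ is the limit of the integrals over large balls. Every $u_0\in\CC$ has a unique maximal solution; see Section \ref{secint}. Our notion of self-similarity is weaker than \eqref{selfsim}, since $R(t)$ is arbitrary.

\begin{theorem}\label{thm1}
For every $\varepsilon\in(0,1)$ there is a constant $D(\varepsilon)$ such that the following holds whenever
\begin{equation}\label{range}
\varepsilon N\le\kappa\le N-D(\varepsilon).
\end{equation}
Let $\overline u_0\not\equiv0$ be radial, integrable and log-concave. Let $u_0\in\CC$ be such that $u_0-\overline u_0$ is small enough in $L^1\cap W^{1,\infty}$. Then the solution with datum $u_0$ blows up at a finite time $T$, and it has these properties:
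\begin{enumerate}
\item \textbf{(Oscillating rate)} The quantity $(T-t)\frac{d}{dt}\log u(0,t)$ stays between two positive constants and has no limit as $t\to T$. There is no $\alpha$ for which $(T-t)^\alpha u(0,t)$ has a finite positive limit.
\item \textbf{(No profile)} The blow-up is not asymptotically self-similar.
\item \textbf{(Final density)} $u(\cdot,t)$ converges in $L^1(\RN)$ to a function $u(\cdot,T)$. There is no $\nu$ for which $|x|^\nu u(x,T)$ has a finite positive limit as $x\to0$.
\end{enumerate}
\end{theorem}

The oscillation can be exactly periodic in the variable $\log(T-t)$.

\begin{theorem}\label{thm2}
Under condition \eqref{range} there are a solution $u$, defined for $-\infty<t<T$, and constants $\lambda,\mu>1$ and $\rho\in(0,1)$ such that
\begin{equation}\label{dss}
u\big(x,T-\rho(T-t)\big)=\mu\,u(\lambda x,t)\qquad\text{for }x\in\RN,\ t<T.
\end{equation}
This solution has properties 1 and 2 of Theorem \ref{thm1}. In particular, it is not self-similar.
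\end{theorem}

\noindent\textbf{Remarks.} (i) Theorem \ref{thm1} covers the Gaussians, the characteristic functions of balls and the standard mollifier.

\noindent(ii) The proportion of exponents $\kappa\in(0,N)$ to which the theorems apply tends to one as $N\to\infty$.

\noindent(iii) The kernels with $0<\gamma<2$, including $K=|x|$, are not covered. Hence there is no conflict with the computations in \cite{HB1,HB2}. What fails is their extension to the whole range.

\subsection*{Organization of the proofs}

\noindent$\bullet$ Sections \ref{secset} and \ref{secbasic} contain the integrated problem and its basic estimates.

\noindent$\bullet$ In Section \ref{secclass} we define a compact convex set $\Scal$ of densities with one dominant layer. It contains the log-concave data.

\noindent$\bullet$ Section \ref{seccycle} is the core of the paper. By means of a barrier we show that a solution that starts in $\Scal$ returns to $\Scal$ at a much smaller scale.

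\noindent$\bullet$ Theorem \ref{thm1} follows by iteration in Section \ref{secproof}. Theorem \ref{thm2} follows from a fixed point of the return map in Section \ref{secdss}.

\section{Functional setting}\label{secset}

We fix $\varepsilon$, assume $\kappa\ge\varepsilon N$, and put
$$
\delta=\frac{N-\kappa}2,\qquad \ell=\log\delta,\qquad \eta=\log\frac N\kappa .
$$
The large parameter is $\delta$. Note that $N\ge2\delta$, $\kappa\ge2\varepsilon\delta$, $\eta\le\log(1/\varepsilon)$ and
\begin{equation}\label{eta}
2\delta/N\le\eta\le 2\delta/(\varepsilon N).
\end{equation}
The letters $c,C$ stand for positive constants that depend only on $\varepsilon$. The symbol $o(1)$ refers to the limit $\delta\to\infty$, uniformly in $N$, $\kappa$ and the data. We always assume that $\delta$ is large in terms of $\varepsilon$.

\subsection{Weights and kernels}

Radial functions will be written as functions of $y=|x|^2$. To $u\in\CC$ we associate the \emph{mass function} $v$, the \emph{weight} $W$ and the probability measure $\Pi$ on $(0,\infty)$:
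$$
v(y)=\int_{|x|^2<y}u\,dx,\qquad dW=y^{-\kappa/2}dv,\qquad \Pi=W/|W|,
$$
where $|W|=\|u\|_X$. With $\varphi=\log(u(0)/u)\in[0,\infty]$ we have
\begin{equation}\label{defL}
d\Pi=\delta L^{-\delta}y^{\delta-1}e^{-\varphi(y)}\,dy .
\end{equation}
This defines $L>0$, and $L^\delta$ is a fixed multiple of $|W|/u(0)$. Since $\varphi$ is non-decreasing,
\begin{equation}\label{Lbounds}
(y/L)^\delta e^{-\varphi(y)}\le\Pi\big((0,y)\big)\le (y/L)^\delta .
\end{equation}

Let $e$ be a unit vector. Let $H(y)$ and $\Psi(y)$ be the averages of $|x-e|^{-\kappa}$ over the sphere $|x|^2=y$ and over the ball $|x|^2\le y$. Since $\Delta K=2\delta|x|^{-\kappa}$, the divergence theorem gives
\begin{equation}\label{fields}
\Delta K*u=h\,b(y),\qquad \nabla K*u=\frac hN\,a(y)\,x,
\end{equation}
where
$$
h=2\delta|W|,\qquad b(y)=\int H(y/y')\,d\Pi(y'),\qquad a(y)=\int\Psi(y/y')\,d\Pi(y').
$$
The following facts are proved in the Appendix.

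\begin{lemma}\label{lemker}
\textup{(a)} $H$ and $\Psi$ are continuous and non-increasing, $H(0)=\Psi(0)=1$ and $0<H\le\Psi$. The function $y\Psi'(y)$ is continuous and bounded, and $1-H(y)\le\delta y$.

\noindent\textup{(b)} $\Psi(y)\le C/\delta$ for $y\ge\ell^2/(4\delta)$, and $\Psi(y)\le1/y$ for $y\ge2$.

\noindent\textup{(c)} The number $\Gamma=-\Psi'(0)$ satisfies $c\delta\le\Gamma\le\delta$. The function $g(z)=\Psi(z/\Gamma)$ satisfies $|g'|+|g''|\le C$ on $[0,\Gamma]$. As $\delta\to\infty$, it tends to $e^{-z}$ in $C^2$ on bounded intervals.
\end{lemma}

In particular, $a$ and $b$ are non-increasing and $0<b\le a\le1$.

\subsection{The integrated problem}\label{secint}

We introduce the new time $\tau$ by $d\tau=h\,dt$. By \eqref{fields}, the mass function solves
\begin{equation}\label{integ}
\partial_\tau v=\frac2N\,a(y,\tau)\,y\,\partial_yv .
\end{equation}
Its level curves will be called \emph{particles}, and we label them by their initial position $y_0$. They satisfy
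\begin{equation}\label{part}
\frac{d}{d\tau}\log y=-\frac2N\,a(y,\tau),\qquad dW_\tau=(y_0/y)^{\kappa/2}\,dW_0 .
\end{equation}
Here we regard $W_\tau$ as a measure on the particles. It is identified with its image on the $y$ axis when convenient.

System \eqref{part} is an ordinary differential equation for $\xi=\log(y/y_0)$ in the space of bounded continuous functions of $y_0$. Its right-hand side is bounded. Because $y\Psi'$ is bounded, it is also Lipschitz in $\xi$ and in $\Pi_0$, with the total variation norm, when $\xi$ stays in a bounded set. Hence there is a unique solution for all $\tau\ge0$, and it depends continuously on $\Pi_0$.

The velocity field is $C^1$, so particles keep their order. By \eqref{fields}, the transported density satisfies $\frac d{d\tau}\log u=b$ along each particle. Therefore
\begin{equation}\label{phi}
u(0,\tau)=e^\tau u_0(0),\qquad \frac{d\varphi}{d\tau}=1-b(y,\tau)\quad\text{along particles}.
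\end{equation}
As $b$ is non-increasing, $u(\cdot,\tau)$ remains in $\CC$. Returning to the time $t$, we obtain the unique maximal solution of \eqref{model}, with $T=\int_0^\infty d\tau/h$. The evolution in $\tau$ commutes with dilations and with multiplication by positive constants.

\section{Basic estimates}\label{secbasic}

\noindent$\bullet$ \textbf{Growth of weights.} If $\PP$ is a set of particles, \eqref{part} gives
\begin{equation}\label{growth}
\frac d{d\tau}W_\tau(\PP)=\frac\kappa N\int_\PP a\,dW_\tau .
\end{equation}
In particular,
\begin{equation}\label{Q}
\frac d{d\tau}\log h=\frac\kappa N\,Q,\qquad Q=\int a\,d\Pi=\iint\Psi(y/y')\,d\Pi\,d\Pi\in(0,1].
\end{equation}
The quantity $Q$ is invariant under dilations and continuous on $\CC$ for the norm of $X$. It is the quantity that will be shown to oscillate.

\medskip

\noindent$\bullet$ \textbf{Order.} Since $a$ is non-increasing, \eqref{growth} implies:
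\begin{equation}\label{order}
\text{if $\PP$ lies to the left of $\PP'$, then $W_\tau(\PP)/W_\tau(\PP')$ is non-decreasing in $\tau$.}
\end{equation}

\noindent$\bullet$ \textbf{The scale $L$.} By \eqref{phi} and \eqref{Q}, along every particle
\begin{equation}\label{yL}
\frac d{d\tau}\log\frac yL=\frac1\delta\Big(1-\frac\kappa NQ\Big)-\frac2Na\ \ge\ \frac{\kappa}{N\delta}(1-Q)\ge0 .
\end{equation}

\noindent$\bullet$ \textbf{Inverse moment.} The density of $\Pi$ is at most $\delta L^{-\delta}y^{\delta-1}$. For a given value of $\Pi(\PP)$, the integral of $1/y$ over $\PP$ is largest when this bound is attained on an interval starting at $0$. Thus
\begin{equation}\label{bath}
\int_\PP\frac{d\Pi}y\le\frac2L\,\Pi(\PP)^{1-1/\delta}.
\end{equation}

\section{Densities with one dominant layer}\label{secclass}

Two small constants $w\in(0,1/10]$ and $\sigma\in(0,1/2]$, depending only on $\varepsilon$, will be fixed in Section \ref{seccycle}.

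\begin{defn}
$\Scal$ is the set of $u\in\CC$ with $u(0)=1$ such that
\begin{itemize}
\item[\textup{(S1)}] $\varphi(y)\le\delta^{5/4}y^{1/2}$ for $y\le\delta^{-1/2}$;
\item[\textup{(S2)}] $\Pi\big((0,e^{-w})\big)\le\exp(-\delta^{3/4})$;
\item[\textup{(S3)}] $\Pi\big((e^{w},\infty)\big)\le\delta^{-1/2}$;
\item[\textup{(S4)}] $\Pi\big((R,\infty)\big)\le R^{-\sigma}$ for $R\ge2$.
\end{itemize}
\end{defn}

All these conditions are linear inequalities for $u$, so $\Scal$ is convex. Its elements are monotone and at most $1$, and $|W|\le2W((0,2))$ is bounded on $\Scal$. By (S4) and Helly's theorem, $\Scal$ is compact in $X$.

\begin{lemma}\label{lemlog}
The data of Theorem \ref{thm1} belong to $\Scal$ after a dilation and a multiplication by a constant.
\end{lemma}

\begin{proof}
This is the classical thin shell property of radial log-concave densities. Write $\overline u_0=e^{-\phi(r)}$ with $r=|x|$, where $\phi$ is convex, lower semicontinuous and $\phi(0)=0$. Put $n=2\delta-1$. After a dilation, $r^ne^{-\phi(r)}$ attains its maximum at $r=1$. Then $\phi(r)\ge\phi(1)+n(r-1)$ for all $r$. Taking $r=0$ gives $\phi(1)\le n$, and by convexity $\phi(r)\le nr$ for $r\le1$. This implies (S1).

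Moreover, $\int_0^1r^ne^{-\phi}dr\ge e^{-\phi(1)}/(n+1)$. Hence the density of $\Pi$ in the variable $r$ is at most $(n+1)(re^{1-r})^n$. So the measures in (S2) and (S3) are at most $e^{-c\delta}$, and the one in (S4) is at most $1/R$.

All four inequalities hold with room to spare. A perturbation $f$ changes $W((R,\infty))$ by at most $R^{-\kappa/2}\|f\|_1$, and $\|f\|_X$ is controlled by $\|f\|_1+\|f\|_\infty$. Therefore they persist under small perturbations in $L^1\cap W^{1,\infty}$.
\end{proof}

Given $u_0\in\Scal$, we split the particles into an inner and an outer set:
$$
y_*=\ell^2/\delta,\qquad \II=\{y_0\le y_*\},\qquad\OO=\{y_0>y_*\},\qquad \chi(\tau)=\Pi_\tau(\II).
$$
By \eqref{order}, $\chi$ is non-decreasing. We also put $\tau_*=\delta\ell/4$.

\begin{proposition}[\textbf{One cycle}]\label{propcycle}
The constants $w$ and $\sigma$ can be chosen so that the following holds for large $\delta$ and every $u_0\in\Scal$.
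\begin{itemize}
\item[\textup{(i)}] $\chi(0)\le\delta^{-\delta/3}$, and $\chi$ reaches the value $1-\frac12\delta^{-1/2}$ at a time $\tau_1\in[\tau_*,C\delta\ell]$. At that time $\chi'>0$, and $h$ is at least twice its initial value.
\item[\textup{(ii)}] For $\tau\le\tau_1$ the particles of $\OO$ stay in $\{y\ge y_*/2\}$, where $a\le2\delta^{-1/2}$.
\item[\textup{(iii)}] $Q\le3\delta^{-1/2}$ on $[0,\tau_*]$, and $Q\ge1/6$ on a subinterval of $[\tau_*,\tau_1]$ of length $2$.
\item[\textup{(iv)}] The median $Y_1$ of $\Pi_{\tau_1}$ satisfies $\delta^{-C}\le Y_1\le\delta^{-1}$ and $L(\tau_1)\ge cY_1$. Moreover,
$$
(\mathcal Ru_0)(y):=e^{-\tau_1}u(Y_1y,\tau_1)\quad\text{belongs to }\Scal .
$$
\end{itemize}
\end{proposition}

\section{Formation of a new layer}\label{seccycle}

This section is devoted to the proof of Proposition \ref{propcycle}. We divide all weights by $|W_0|$, and we only consider times $\tau\le\delta\ell^2$. Condition (S4) is not used until the last step. The constant implied in $O(w)$ does not depend on $w$, and $\delta$ is taken large after $w$ is fixed.

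\subsection{The outer mass}

\noindent$\bullet$ \textbf{The inner weight is negligible at first.} At $\tau=0$ we apply \eqref{Lbounds} twice. At $y=2$, with (S3), it gives $L\le4$. At $y=\delta^{-1/2}$, with (S1), it gives $L\ge\delta^{-1/2}/e$. Condition (S1) also gives
\begin{equation}\label{phi0}
\varphi(y_0,0)\le\delta^{3/4}\ell\quad\text{on }\II .
\end{equation}
Using \eqref{Lbounds} at $y_*$, we get $\delta^{-2\delta}\le\chi(0)\le\delta^{-\delta/3}$. By \eqref{growth}, $W_\tau(\II)\le e^\tau\chi(0)$ and $|W_\tau|\ge1$. Hence
\begin{equation}\label{early}
\chi(\tau)\le\delta^{-\delta/12}\le e^{-\delta}\quad\text{for }\tau\le\tau_* .
\end{equation}

\noindent$\bullet$ \textbf{The outer particles hardly move.} Let $\Pi^o_\tau$ be the restriction of $W_\tau$ to $\OO$, normalized to be a probability measure, and let
$$
a^o(y,\tau)=\int\Psi(y/y')\,d\Pi^o_\tau(y').
$$
By \eqref{order} and (S3), the labels $y_0>e^w$ have $\Pi_\tau$-measure at most $\delta^{-1/2}$ and $\Pi^o_\tau$-measure at most $2\delta^{-1/2}$. All the other particles lie in $\{y\le2\}$. Lemma \ref{lemker}(b) yields
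\begin{equation}\label{frozen}
a\le2\delta^{-1/2},\qquad a^o\le3\delta^{-1/2}\qquad\text{for }y\ge y_*/2 .
\end{equation}
By \eqref{part} and a continuity argument, the particles of $\OO$ satisfy
$$0\le\log(y_0/y)\le2\delta^{-1/2}\ell^2=o(1),$$
and they stay in $\{y\ge y_*/2\}$. This proves (ii). Their weights are multiplied by at most $\exp(2\delta^{1/2}\ell^2)$. In view of (S2), the measure $\Pi^o_\tau$ is supported in $[y_*/2,\infty)$ and
\begin{equation}\label{oldconc}
\Pi^o_\tau\big((0,e^{-2w})\big)\le\exp(-\tfrac12\delta^{3/4}),\qquad \Pi^o_\tau\big((e^w,\infty)\big)\le2\delta^{-1/2}.
\end{equation}
In particular, $\int d\Pi^o_\tau/y\le2$.

\medskip

\noindent$\bullet$ \textbf{Their field near the origin.} We use the variable $z=\Gamma y$ and put
$$
f(z,\tau)=a^o(z/\Gamma,\tau)=\int g(z/y')\,d\Pi^o_\tau(y'),\qquad Z=4\log(1/\varepsilon)+2 .
$$
The function $f$ is non-increasing in $z$, and $f(0,\tau)=1$. If $z\le Z$ and $y'\ge y_*/2$, then $z/y'\le\Gamma$. So we may differentiate twice under the integral and apply Lemma \ref{lemker}(c). By \eqref{oldconc}, the regions $y'<e^{-2w}$ and $y'>e^w$ contribute $o(1)$. We conclude that
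\begin{equation}\label{fC2}
\|f(\cdot,\tau)-e^{-z}\|_{C^2[0,Z]}=O(w).
\end{equation}

\subsection{Construction of the barrier}

We keep in \eqref{integ} only the field of the outer mass, which is $(1-\chi)a^o$. Put
$$
\vartheta(\tau)=\frac2N\int_0^\tau(1-\chi)\,d\tau',\qquad E(\tau)=\int_0^\tau\chi\,d\tau' .
$$
The particles of the resulting linear problem are given by
\begin{equation}\label{barrier}
\frac d{d\vartheta}\log\hz=-f(\hz,\tau),\qquad \hz(z_0,0)=z_0 .
\end{equation}
We define
$$
J=\log\frac{\partial\log\hz}{\partial\log z_0}=\int_0^\vartheta(-zf_z)(\hz)\,d\vartheta'\ge0,\qquad
\Lambda(z_0)=\frac N2\log z_0-\frac\kappa2\log\hz(z_0).
$$

\begin{lemma}[\textbf{Comparison}]\label{lemcomp}
At time $\tau$, the true particle with label $z_0=\Gamma y_0$ is located at $z=\hz(z_0',\tau)$, where
\begin{equation}\label{shift}
0\le\log(z_0/z_0')\le2E/N .
\end{equation}
On $\II$ we have, with a constant $A>0$ that is the same for all particles,
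\begin{equation}\label{weight}
dW_\tau=A\exp\big(\Lambda(z_0')+O(E+\delta^{3/4}\ell)\big)\,d\log z_0 .
\end{equation}
\end{lemma}

\begin{proof}
The flow \eqref{barrier} is a diffeomorphism of $(0,\infty)$, so the identity $z=\hz(z_0',\tau)$ defines $z_0'(\tau)$. Differentiating it and using \eqref{part}, we find
$$
e^{J}\frac d{d\tau}\log z_0'=-\frac2N\big(a-(1-\chi)a^o\big)\in\Big[-\frac{2\chi}N,\,0\Big].
$$
Since $J\ge0$, this gives \eqref{shift}. By \eqref{defL} and \eqref{part},
$$dW_\tau=A\,z_0^{N/2}z^{-\kappa/2}e^{-\varphi(y_0,0)}\,d\log z_0 .$$
Now \eqref{weight} follows from \eqref{shift} and \eqref{phi0}.
\end{proof}

In terms of mass functions, let $\widehat v$ solve the linear problem with the same datum as $v$. Then \eqref{shift} implies $\widehat v\le v\le e^E\,\widehat v$, so $\widehat v$ provides both a lower and an upper barrier. We show next that its weight has a single sharp peak.

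\begin{lemma}[\textbf{Shape of the barrier}]\label{lemshape}
If $w$ is small enough, then for every $\tau\in[\tau_*,\delta\ell^2]$ there is $z_*\ge c\ell^{-2}$ with the following properties, where $d=|\log(z_0/z_*)|$.
\begin{itemize}
\item[\textup{(a)}] If $z_0\le\frac32z_*$, then $z_0<Z$, $J\le3\eta$, $\hz\le C/\ell$ and $\int_0^\vartheta\hz\,d\vartheta'\le C\eta$.
\item[\textup{(b)}] $\Lambda(z_0)\ge\Lambda(z_*)-\delta d$ for $z_0\le z_*$.
\item[\textup{(c)}] $\Lambda(z_0)\le\Lambda(z_*)-c\delta\min(d,d^2)$ for $0<z_0\le\ell^2$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{early} and \eqref{eta},
\begin{equation}\label{thetasize}
c\,\eta\ell\le\vartheta\le C\eta\ell^2 .
\end{equation}
We write a dot for $d/d\vartheta$ and put $J'=\partial J/\partial\log z_0$.

\smallskip

\noindent\textbf{I. Labels $z_0\le Z$.} While $\hz\le Z$, estimate \eqref{fC2} gives
$$
\dot\hz=-\hz e^{-\hz}(1+O(w)),\qquad \dot J=\hz e^{-\hz}(1+O(w)).
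$$
For $z_0\le Z$ the function $\hz$ decreases in time and stays in $(0,Z]$. It follows that
\begin{equation}\label{Jbounds}
J=(1+O(w))(z_0-\hz),\qquad \vartheta\hz\le\int_0^\vartheta\hz\,d\vartheta'\le CJ,\qquad J\le Cz_0\vartheta .
\end{equation}
In particular, $J\le C$. Using \eqref{fC2} again,
\begin{align*}
\dot J'&=-e^J(z\partial_z)^2f=e^J\big(\hz(1-\hz)e^{-\hz}+O(w\hz)\big),\\
(\hz e^J)\dot{\phantom{|}}&=-\hz e^J(f+zf_z)=e^J\big(-\hz(1-\hz)e^{-\hz}+O(w\hz)\big).
\end{align*}
We add these identities and integrate. With \eqref{Jbounds} we obtain
\begin{equation}\label{Jprime}
J'=z_0-\hz e^J+O(wJ)=J-\hz(e^J-1)+O(wJ).
\end{equation}
We now fix $w$ so small that the factors $1+O(w)$ above lie in $[7/8,8/7]$, the last term of \eqref{Jprime} is at most $J/4$ in absolute value, and $f(1,\tau)\le1/2$.

Suppose that $z_0\le Z$ and $J\le3\eta$. By \eqref{Jbounds} and \eqref{thetasize}, $\hz\le C\eta/\vartheta\le C/\ell$. Hence
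$$
\tfrac12J\le J'\le2J,\qquad z_0\le\hz+\tfrac87J<Z-1 .
$$
The function $J$ is positive and tends to $0$ as $z_0\to0$. Therefore it increases through the value $\eta$ at a unique point $z_*$. It reaches $3\eta$ at a point of $[\sqrt3\,z_*,Z)$, and it stays above $3\eta$ from there up to $Z$. This proves (a). The last bound in \eqref{Jbounds} gives $z_*\ge c\eta/\vartheta\ge c\ell^{-2}$.

\smallskip

\noindent\textbf{II. Labels with $\hz\le1$.} These labels form an interval that contains $(0,\frac32z_*]$. If such a label is larger than $Z$, its trajectory has crossed $[1,Z]$. Since $\dot J\ge0$ everywhere, in that case $J\ge\frac78(Z-1)\ge3\eta$. Together with Step I, this shows that on the whole interval
$$
J\le\eta e^{-d/2}\ \text{ for }z_0\le z_*,\qquad J\ge\eta\min(3,e^{d/2})\ \text{ for }z_0\ge z_* .
$$
On the other hand,
$$
\frac{d\Lambda}{d\log z_0}=\frac\kappa2\,(e^\eta-e^J)\le\frac\kappa2\,(e^\eta-1)=\delta ,
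$$
which gives (b). This derivative has the sign of $z_*-z_0$. Its absolute value is at least $\frac\kappa2|J-\eta|\ge c\delta\min(1,d)$, because $\kappa\eta\ge c\delta$. So (c) holds for these labels.

\smallskip

\noindent\textbf{III. Labels $z_0\le\ell^2$ with $\hz>1$.} For every label,
$$\Lambda(z_0)=\delta\log z_0+\frac\kappa2\int_0^\vartheta f\,d\vartheta' .$$
Along the trajectories under consideration $f\le1/2$. Along that of $z_*$ we have $1-f\le C\hz$, so $\int f\,d\vartheta'\ge\vartheta-C\eta$ by (a). Therefore
$$
\Lambda(z_0)-\Lambda(z_*)\le\delta d-\frac{\kappa\vartheta}4+C\delta .
$$
Here $d\le C\log\ell$, while $\kappa\vartheta\ge c\delta\ell$. Hence the right-hand side is less than $-\delta d$, which completes the proof of (c).
\end{proof}

We put $Y=Y(\tau)=\hz(z_*,\tau)/\Gamma$. By part (a), $\Gamma Y=o(1)$.

\begin{lemma}[\textbf{Concentration}]\label{lemconc}
Let $\tau\in[\tau_*,\delta\ell^2]$ and $E(\tau)\le\delta^{3/4}$. Then the particles of $\II$ located outside $[e^{-w/4}Y,e^{w/4}Y]$ have weight at most $e^{-c\delta}W_\tau(\II)$.
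\end{lemma}

\begin{proof}
The labels in $\II$ satisfy $z_0\le\Gamma y_*\le\ell^2$, and they include all $z_0\le z_*$. The error in \eqref{weight} is $o(\delta)$, and $\log(z_0/z_0')=o(1)$. Integrating \eqref{weight} over $z_0\le z_*$ and using Lemma \ref{lemshape}(b), we get
$$W_\tau(\II)\ge A\exp\big(\Lambda(z_*)-o(\delta)\big).$$

Let $d_0=w\varepsilon^3/4$. For labels below $\frac32z_*$ we have $e^J\le\varepsilon^{-3}$. Hence the particles with $|\log(z_0'/z_*)|\le d_0$ lie in the stated interval. The remaining ones satisfy $|\log(z_0/z_*)|\ge d_0/2$. By Lemma \ref{lemshape}(c), their density in \eqref{weight} is at most
$$A\exp\big(\Lambda(z_*)+o(\delta)-c\delta|\log(z_0/z_*)|\big).$$
Their total weight is thus at most $A\exp(\Lambda(z_*)-c\delta)$.
\end{proof}

\subsection{Duration of the cycle}

By \eqref{early}, $E(\tau_*)\le1$. Let $\tau_1>\tau_*$ be the first time at which one of the equalities
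\begin{equation}\label{alt}
\chi=1-\tfrac12\delta^{-1/2},\qquad E=\delta^{3/4},\qquad\tau=\delta\ell^2
\end{equation}
holds. On $[\tau_*,\tau_1]$ we may use Lemma \ref{lemconc}. Since $\Gamma Y=o(1)$ and $a\ge(1-\chi)a^o$, the mean value of $a$ over $\II$, with respect to $W_\tau$, is at least $(1-o(1))(1-\chi)$.

At a particle of $\OO$, the inner mass contributes at most $\Psi(1)\le C/\delta$ to $a$. By \eqref{frozen} and $1-\chi\ge\frac12\delta^{-1/2}$, we have there
$$a\le3\delta^{-1/2}(1-\chi)+C/\delta=o(1)\,(1-\chi).$$
So \eqref{growth} gives
\begin{equation}\label{odds}
\frac\varepsilon2\,(1-\chi)\le\frac d{d\tau}\log\frac\chi{1-\chi}\le1\qquad\text{on }[\tau_*,\tau_1].
\end{equation}
The first inequality says that $\frac d{d\tau}\frac\chi{1-\chi}\ge\frac\varepsilon2\chi$. Integrating it,
\begin{equation}\label{Ebound}
E(\tau_1)\le1+\frac4\varepsilon\,\delta^{1/2}\le C\delta^{1/2}.
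\end{equation}
Since $\chi(\tau_*)\ge\delta^{-2\delta}$, the time spent in $\{\chi\le1/2\}$ is at most $C\delta\ell$, by \eqref{odds}. The time spent in $\{\chi\ge1/2\}$ is at most $2E(\tau_1)$. Hence $\tau_1\le C\delta\ell$, and it is the first equality of \eqref{alt} that occurs. Also,
$$|W_{\tau_1}|=2\delta^{1/2}\,W_{\tau_1}(\OO)\ge\delta^{1/2}.$$
This proves (i).

For $\tau\le\tau_*$, \eqref{early} and \eqref{frozen} give $Q\le\chi+2\delta^{-1/2}\le3\delta^{-1/2}$. When $1/4\le\chi\le3/4$ we have $Q\ge(1-o(1))\chi(1-\chi)\ge1/6$. By \eqref{odds} this lasts at least a time $\log9>2$. This proves (iii).

\subsection{Return to the class $\Scal$}

From now on $z_*$ and $Y$ refer to the time $\tau_1$.

\medskip

\noindent$\bullet$ \textbf{Conditions (S2) and (S3).} By Lemma \ref{lemconc}, the complement of $[e^{-w/4}Y,e^{w/4}Y]$ has $\Pi_{\tau_1}$-measure at most $\frac12\delta^{-1/2}+e^{-c\delta}$. Hence the median $Y_1$ lies in this interval. The particles of $\OO$ lie to its right, because $\Gamma Y=o(1)$. So the part of the complement on the left has measure at most $e^{-c\delta}$. This gives (S2) and (S3) for $\mathcal Ru_0$.

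We also have $Y_1\le\delta^{-1}$. Since $\vartheta(\tau_1)\le C\ell$ and $\Gamma Y\ge z_*e^{-\vartheta}$, we have $Y_1\ge\delta^{-C}$.

\medskip

\noindent$\bullet$ \textbf{Condition (S1).} By Lemma \ref{lemker}(a) and $\int d\Pi^o_\tau/y\le2$,
\begin{equation}\label{oneminusb}
1-b(y,\tau)\le2(1-\chi)\,\delta y+\min\Big\{\chi,\ \delta y\int_\II\frac{d\Pi_\tau}{y'}\Big\}.
\end{equation}
Let $\overline y(\tau)$ be the particle that arrives at $Y$ at time $\tau_1$. By \eqref{shift} and \eqref{Ebound}, its label $\overline z_0$ is at most $\frac32z_*$, and $\Gamma\overline y(\tau)\le\hz(\overline z_0,\tau)$. Lemma \ref{lemshape}(a) gives $\overline y(0)\le C/\delta$ and
\begin{equation}\label{ref}
\int_0^{\tau_1}(1-\chi)\,\delta\overline y\,d\tau\le CN\eta\le C\delta .
\end{equation}
From \eqref{oneminusb}, \eqref{ref} and \eqref{Ebound} we get $\int_0^{\tau_1}(1-b(\overline y,\tau))\,d\tau\le C\delta$. Then \eqref{phi} and \eqref{phi0} give $\varphi(Y,\tau_1)\le C\delta$, and \eqref{Lbounds} gives $L(\tau_1)\ge cY$.

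Now let $y(\tau)$ be the particle that arrives at $\lambda Y$, with $0<\lambda\le1$. Since $b\le a\le1$,
$$
\log\frac{y(\tau)}{\lambda\overline y(\tau)}=\frac2N\int_\tau^{\tau_1}\big(a(y)-a(\overline y)\big)\,d\tau'\le\frac2N\int_0^{\tau_1}\big(1-b(\overline y)\big)\,d\tau'\le C .
$$
Thus $y(\tau)\le C\lambda\overline y(\tau)$. We estimate the three contributions to $\varphi(\lambda Y,\tau_1)$ in \eqref{phi} and \eqref{oneminusb}.

The initial value is at most $C\delta^{3/4}\lambda^{1/2}$, by (S1) and $y(0)\le C\lambda/\delta$. The first term of \eqref{oneminusb} contributes at most $C\delta\lambda$, by \eqref{ref}. For the last term, \eqref{yL} gives $y(\tau)/L(\tau)\le\lambda Y/L(\tau_1)\le C\lambda$. Note also that $\chi^{1-1/\delta}\le2\chi+\delta^{-2}$, as one sees by distinguishing $\chi\ge\delta^{-3}$ and $\chi<\delta^{-3}$. By \eqref{bath} and \eqref{Ebound}, this term contributes at most
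$$
\min\Big\{E(\tau_1),\ C\delta\lambda\int_0^{\tau_1}\chi^{1-1/\delta}d\tau\Big\}\le C\min\{\delta^{1/2},\delta^{3/2}\lambda\}\le C\delta\lambda^{1/2}.
$$
We conclude that $\varphi(\lambda Y,\tau_1)\le C\delta\lambda^{1/2}$ for $0<\lambda\le1$. This implies (S1) for $\mathcal Ru_0$.

\medskip

\noindent$\bullet$ \textbf{Condition (S4).} As $Y_1\ge\delta^{-C}$, we can fix $\sigma=\sigma(\varepsilon)$ so that $(2/Y_1)^\sigma\le\delta^{1/2}$. Let $R\ge2$. If $RY_1\le2$, the new condition (S3) gives
$$\Pi_{\tau_1}\big((RY_1,\infty)\big)\le\delta^{-1/2}\le R^{-\sigma}.$$
If $RY_1>2$, the particles beyond $RY_1$ have labels larger than $RY_1$. By \eqref{order} and (S4) for $u_0$, their $\Pi^o_{\tau_1}$-measure is at most $2(RY_1)^{-\sigma}$. So their $\Pi_{\tau_1}$-measure is at most $\delta^{-1/2}(RY_1)^{-\sigma}\le R^{-\sigma}$. The proof of Proposition \ref{propcycle} is complete. \qed

\section{Proof of Theorem \ref{thm1}}\label{secproof}

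We take $D(\varepsilon)$ so large that all the requirements on $\delta$ are met. By Lemma \ref{lemlog} we may assume that $u_0\in\Scal$. Properties 1 and 2 will be proved for every $u_0\in\Scal$.

Iterating Proposition \ref{propcycle}, we obtain times $\tau_k$ and scales $Y_k$, with $\tau_0=0$ and $Y_0=1$, such that
$$
e^{-\tau_k}u(Y_k\,\cdot\,,\tau_k)\in\Scal,\qquad \tau_*\le\tau_{k+1}-\tau_k\le C\delta\ell,\qquad \delta^{-C}\le Y_{k+1}/Y_k\le\delta^{-1}.
$$
Each cycle $[\tau_k,\tau_{k+1}]$ contains an interval of length $2$ where $Q\le3\delta^{-1/2}$, and another one where $Q\ge1/6$. Hence
\begin{equation}\label{osc}
\int_\tau^{\tau+2}Q\,d\tau'\quad\text{has no limit as }\tau\to\infty .
\end{equation}

\subsection{The rate}

The function $h=\frac d{dt}\log u(0,t)$ is non-decreasing, it at least doubles in each cycle, and $\frac d{d\tau}\log h\le1$. Therefore $T<\infty$ and
$$
G(\tau):=(T-t)\,h=\int_\tau^\infty\frac{h(\tau)}{h(\tau')}\,d\tau'\in[1,C\delta\ell].
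$$
By \eqref{Q}, $\frac d{d\tau}\log G=\frac\kappa NQ-\frac1G$. If $G$ had a limit, integration over $[\tau,\tau+2]$ would contradict \eqref{osc}.

Suppose that $(T-t)^\alpha u(0,t)$ had a finite positive limit. The function $\log u(0,t)$ is convex in $t$. Comparing its derivative with the difference quotients between $t$ and $t\pm\theta(T-t)$, and then letting $\theta\to0$, we would get $G\to\alpha$. This has just been excluded, so property 1 holds.

\subsection{Absence of a profile}

For $\tau_k\le\tau<\tau_{k+1}$ put $\widetilde u_\tau(y)=e^{-\tau}u(Y_ky,\tau)$. Particles move inwards and $\varphi$ increases along them, so $\varphi(y,\tau)$ is non-decreasing in $\tau$ for fixed $y$. Hence $\widetilde u_\tau$ lies below an element of $\Scal$, and above an element of $\Scal$ dilated by the factor $Y_{k+1}/Y_k\ge\delta^{-C}$. It follows that the family $\{\widetilde u_\tau\}$ is precompact in $X$, with limit points in $\CC$. It also follows that $\widetilde u_\tau(y)\to1$ as $y\to0$ and $\widetilde u_\tau(y)\to0$ as $y\to\infty$, uniformly in $\tau$.

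Assume that $u(R(t)x,t)/u(0,t)$ converges a.e.\ to a non-constant function $U$. Then $R(t)^2/Y_k$ stays between two positive constants for $t$ close to $T$, since otherwise $U\equiv1$ or $U\equiv0$. So every limit point of $\widetilde u_\tau$ as $\tau\to\infty$ is a dilate of $U$. Since $Q$ is continuous and invariant under dilations, $Q(\tau)$ converges. This contradicts \eqref{osc} and proves property 2.

\subsection{The final density}

Let $\OO_k$ be the set of particles that lie beyond $y_*Y_k$ at time $\tau_k$. By Proposition \ref{propcycle}(ii), $\OO_k\subset\OO_{k+1}$. By part (i) of that proposition and \eqref{order}, $W_\tau(\OO_k)\le\delta^{-1/2}W_\tau(\OO_{k+1})$ for $\tau\ge\tau_{k+1}$. Consequently,
\begin{equation}\label{geom}
\Pi_\tau(\OO_k)\le\delta^{-j/2}\qquad\text{for }\tau\ge\tau_{k+j}.
\end{equation}

\noindent$\bullet$ \textbf{Old layers stay in place.} Consider a particle with $y\ge Y_k/4$ at time $\tau_k$, for as long as $y\ge Y_k/8$. During the cycle $[\tau_k,\tau_{k+1}]$ it satisfies $a\le2\delta^{-1/2}$. Let $j\ge1$, $i=\lceil j/2\rceil$ and $\tau\in[\tau_{k+j},\tau_{k+j+1}]$. The particles that are not in $\OO_{k+i-1}$ lie in $\{y'\le\ell^2\delta^{-i}Y_k\}$. By Lemma \ref{lemker}(b) and \eqref{geom},
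$$
a(y,\tau)\le8\ell^2\delta^{-i}+\delta^{-(j-i+1)/2}\le2\delta^{-(j+1)/4}.
$$
Summing over $j$, we get $\int a\,d\tau\le C\delta^{1/2}\ell$. By \eqref{part}, the particle never reaches $Y_k/8$. During the whole interval $[\tau_k,\infty)$ its position is multiplied by a factor $1-o(1)$, and its weight by a factor between $1$ and $\exp(C\delta^{1/2}\ell)$.

\medskip

\noindent$\bullet$ \textbf{No mass is concentrated.} Since $Q\le1/2$ on a set of infinite measure, \eqref{yL} shows that $y/L\to\infty$ along every particle. As $L(\tau_k)\ge cY_k$, every particle satisfies $y\ge Y_k/4$ at time $\tau_k$ for some $k$. Hence every particle has a positive limit position. So $v(y,t)$ increases to a function $v(y,T)$ with $v(0+,T)=0$. The densities are monotone and have the same finite mass, so they converge a.e.\ and in $L^1(\RN)$ to the density $u(\cdot,T)$ of $v(\cdot,T)$.

\medskip

\noindent$\bullet$ \textbf{Peaks and gaps.} Let $W_T$ be the weight of $u(\cdot,T)$. We combine (S2) and (S3) at time $\tau_k$ with the bounds for old layers. This gives
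\begin{equation}\label{stairs}
W_T\big([\tfrac12Y_k,2Y_k]\big)\ge\tfrac12|W_{\tau_k}|\to\infty,\qquad
W_T\big([\tfrac13Y_k,\tfrac12Y_k]\big)\le\exp(-\tfrac12\delta^{3/4})\,|W_{\tau_k}| .
\end{equation}
Suppose that $|x|^\nu u(x,T)$ has a finite positive limit. Then the density of $W_T$ with respect to $d\log y$ is asymptotic to a multiple of $y^{\delta-\nu/2}$. The first estimate in \eqref{stairs} forces this exponent to be negative. But then the ratio of the second weight in \eqref{stairs} to the first has a limit that is at least $\log(3/2)/\log4$. This contradicts \eqref{stairs}, and property 3 is proved. \qed

\section{Discretely self-similar solutions}\label{secdss}

We now prove Theorem \ref{thm2}. The set $\Scal$ is nonempty, convex and compact in $X$, and $\mathcal R$ maps it into itself. Let us check that $\mathcal R$ is continuous.

Let $u_0^n\to u_0$ in $\Scal$. Then $\Pi_0^n\to\Pi_0$ in total variation. By Section \ref{secint}, the functions $\log(y/y_0)$ converge uniformly on bounded intervals of $\tau$, and so do the functions $\chi$. These are non-decreasing and $\chi'(\tau_1)>0$, so $\tau_1^n\to\tau_1$. Hence the weights at these times converge weakly. The limit has a positive density on an interval starting at $0$, and no mass elsewhere. Its median is therefore unique, and $Y_1^n\to Y_1$. Thus the weights of $\mathcal Ru_0^n$ converge weakly to that of $\mathcal Ru_0$. By compactness of $\Scal$, $\mathcal Ru_0^n\to\mathcal Ru_0$ in $X$.

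Schauder's theorem provides $u_0\in\Scal$ with $\mathcal Ru_0=u_0$. Let $t_1$ be the time that corresponds to $\tau_1$, and put $\mu=e^{\tau_1}$ and $\lambda=Y_1^{-1/2}$. In the original variables, $u(x,t_1)=\mu\,u_0(\lambda x)$. By scaling and uniqueness,
$$
u(x,t_1+\rho t)=\mu\,u(\lambda x,t),\qquad \rho=\frac{\lambda^{N-\kappa}}\mu=\frac{h|_{t=0}}{h|_{t=t_1}}\le\frac12 .
$$
Hence $T=t_1+\rho T$, and \eqref{dss} holds for $0\le t<T$. The same formula extends $u$ to all $t<T$. Properties 1 and 2 hold because $u_0\in\Scal$. \qed

\section{Appendix: estimates of the kernels}

\begin{proof}[Proof of Lemma \ref{lemker}]
Since $\kappa<N-2$, the function $|x|^{-\kappa}$ is superharmonic and its spherical means are continuous. So $H$ is continuous and non-increasing, and $H(y)\le y^{-\kappa/2}$. The remaining qualitative statements of (a) follow from
\begin{equation}\label{HPsi}
\Psi(y)=\int_0^1H(y\theta^{2/N})\,d\theta,\qquad y\Psi'=\frac N2(H-\Psi).
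\end{equation}

We have $\Delta^j|x|^{-\kappa}=4^j(\kappa/2)_j(1-\delta)_j|x|^{-\kappa-2j}$, where $(\cdot)_j$ is the rising factorial. Pizzetti's expansion of spherical means gives, for $y<1$,
$$
H(y)=\sum_{j\ge0}\frac{(\kappa/2)_j(1-\delta)_j}{(N/2)_j\,j!}\,y^j .
$$
By \eqref{HPsi}, $\Psi$ has the same expansion with $N/2+1$ in place of $N/2$. Euler's integral for the hypergeometric function yields
$$
H(y)=\mathbb E(1-B_0y)^{\delta-1},\qquad\Psi(y)=\mathbb E(1-By)^{\delta-1}\qquad\text{for }0\le y\le1 .
$$
Here $B_0$ and $B$ are beta random variables with parameters $(\kappa/2,\delta)$ and $(\kappa/2,\delta+1)$. The first formula gives $1-H(y)\le\delta y$ for $y\le1$, and this bound is trivial for $y\ge1$.

The variable $B$ has mean $\overline B=\kappa/(N+2)\ge\varepsilon/2$ and variance at most $1/N$. Thus $\Gamma=(\delta-1)\overline B$ and
$$
g(z)=\mathbb E\Big(1-\frac B{\overline B}\,\frac z{\delta-1}\Big)^{\delta-1}\qquad\text{for }0\le z\le\Gamma .
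$$
The ratio $B/\overline B$ is bounded by $2/\varepsilon$ and tends to $1$ in probability. Differentiating under the expectation, we obtain (c).

By Chebyshev's inequality, for $y\le1$,
$$
\Psi(y)\le e^{-\Gamma y/2}+\mathbb P(B<\overline B/2)\le e^{-c\delta y}+C/N .
$$
Taking $y=\ell^2/(4\delta)$ and using monotonicity, we get the first part of (b). Finally, \eqref{HPsi} gives
$$\Psi(y)\le\frac N{N-\kappa}\,y^{-\kappa/2}\le\frac\kappa\varepsilon\,y^{-\kappa/2}.$$
This is at most $1/y$ for $y\ge2$, since $\kappa$ is large.
\end{proof}

\section{Comments and open problems}

\noindent$\bullet$ \textbf{The threshold.} We have not computed $D(\varepsilon)$, and our proof would give a very large value. The following calculation is only formal. If $N\to\infty$ with $\delta$ fixed, the transport term disappears and $H(y)\to(1-y)_+^{\delta-1}$. Up to a constant factor, the equation becomes
$$
\partial_t\log u(y,t)=\int_y^\infty(y'-y)^{\delta-1}u(y',t)\,dy' .
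$$
A multiple of $(T-t+y)^{-1-\delta}$ is a self-similar solution. For integer $\delta$, a relative perturbation $(T-t+y)^{-\zeta}$ solves the linearized equation when
$$\zeta(\zeta+1)\cdots(\zeta+\delta)=(\delta+1)!\,.$$
Characteristic equations of this type appear in \cite{Kozlov,Ast}. A numerical evaluation shows non-real roots with positive real part from $\delta=11$ on. This suggests that, for large $N$, the oscillation starts when $N-\kappa$ is a little above $20$.

\medskip

\noindent$\bullet$ \textbf{Mild kernels.} Our argument needs both $\kappa$ and $N-\kappa$ to be large, so that a layer does not act on itself. It gives no information for $K=|x|$ or in low dimensions.

\medskip

\noindent$\bullet$ \textbf{Convergence to a cycle.} We have not proved that the fixed point of $\mathcal R$ is unique or attracting. If it is, the solutions of Theorem \ref{thm1} are asymptotically discretely self-similar.

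\medskip

\noindent$\bullet$ \textbf{Non-radial data.} The stability in Theorem \ref{thm1} holds within the class of radially decreasing densities. We do not know whether the cascade survives perturbations without symmetry.

\begin{thebibliography}{99}\small

\bibitem{Ast} I. Astashova, \emph{On power and non-power asymptotic behavior of positive solutions to Emden--Fowler type higher-order equations}, Adv. Difference Equ. 2013, article 220.

\bibitem{BCL} A. L. Bertozzi, J. A. Carrillo and T. Laurent, \emph{Blow-up in multidimensional aggregation equations with mildly singular interaction kernels}, Nonlinearity 22 (2009), 683--710.

\bibitem{BGL} A. L. Bertozzi, J. B. Garnett and T. Laurent, \emph{Characterization of radially symmetric finite time blowup in multidimensional aggregation equations}, SIAM J. Math. Anal. 44 (2012), 651--681.

\bibitem{BLR} A. L. Bertozzi, T. Laurent and J. Rosado, \emph{$L^p$ theory for the multidimensional aggregation equation}, Comm. Pure Appl. Math. 64 (2011), 45--83.

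\bibitem{BKM} P. Biler, G. Karch and R. Monneau, \emph{Nonlinear diffusion of dislocation density and self-similar solutions}, Comm. Math. Phys. 294 (2010), 145--168.

\bibitem{CMZ} D. C\'ordoba, L. Mart\'inez-Zoroa and F. Zheng, \emph{Finite time singularities to the 3D incompressible Euler equations for solutions in $C^\infty(\mathbb R^3\setminus\{0\})\cap C^{1,\alpha}\cap L^2$}, arXiv:2308.12197.

\bibitem{Dong} H. Dong, \emph{The aggregation equation with power-law kernels: ill-posedness, mass concentration and similarity solutions}, Comm. Math. Phys. 304 (2011), 649--664.

\bibitem{EF} J. Eggers and M. A. Fontelos, \emph{The role of self-similarity in singularities of partial differential equations}, Nonlinearity 22 (2009), R1--R44.

\bibitem{HB1} Y. Huang and A. L. Bertozzi, \emph{Self-similar blowup solutions to an aggregation equation in $\mathbb R^n$}, SIAM J. Appl. Math. 70 (2010), 2582--2603.

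\bibitem{HB2} Y. Huang and A. L. Bertozzi, \emph{Asymptotics of blowup solutions for the aggregation equation}, Discrete Contin. Dyn. Syst. Ser. B 17 (2012), 1309--1331.

\bibitem{HWB} Y. Huang, T. P. Witelski and A. L. Bertozzi, \emph{Anomalous exponents of self-similar blow-up solutions to an aggregation equation in odd dimensions}, Appl. Math. Lett. 25 (2012), 2317--2321.

\bibitem{KY} I. Kim and Y. Yao, \emph{The Patlak--Keller--Segel model and its variations: properties of solutions via maximum principle}, SIAM J. Math. Anal. 44 (2012), 568--602.

\bibitem{Kozlov} V. A. Kozlov, \emph{On Kneser solutions of higher order nonlinear ordinary differential equations}, Ark. Mat. 37 (1999), 305--322.

\bibitem{STV} D. Stan, F. del Teso and J. L. V\'azquez, \emph{Finite and infinite speed of propagation for porous medium equations with nonlocal pressure}, J. Differential Equations 260 (2016), 1154--1199; arXiv:1506.04071.

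\bibitem{Tao} T. Tao, \emph{Finite time blowup for an averaged three-dimensional Navier--Stokes equation}, J. Amer. Math. Soc. 29 (2016), 601--674.

\end{thebibliography}

\end{document}
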